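# Congruences between Hecke operators along the height filtration of Morava E-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapleton proved that the first Hecke operator on Morava $E$-theory lifts Frobenius modulo $p$. We show that the $h$-th elementary Hecke operator lifts the $h$-th power of Frobenius modulo $(p,u_1,\dots,u_{h-1})$, and that this ideal is optimal. We then determine all polynomial congruences between Hecke operators modulo $(p,u_1,\dots,u_{h-1},u_h^m)$, for every $h$ and $m$. They are exactly the congruences between ghost components of independent Witt vectors, which are $p$-typical for $h=0$ and of equal characteristic for $h\ge1$.

## 1. Introduction

Let $E$ be the Morava $E$-theory of a height $n$ formal group over a perfect field $k$ of characteristic $p$. Write
$$\mathcal O=\pi_0E=W(k)[[u_1,\dots,u_{n-1}]],\qquad u_0=p,\qquad I_h=(u_0,\dots,u_{h-1}).$$
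We choose the parameters so that $[p](z)\equiv u_hz^{p^h}$ modulo $(I_h,z^{p^h+1})$. Thus $I_0=0$, and $\mathfrak m=I_n$ is the maximal ideal.

Power operations make $\pi_0$ of any $K(n)$-local commutative $E$-algebra into an algebra over Rezk's monad $\mathbb T$ [R2]. An example is $E^0(X)$ for a space $X$. Each finite abelian $p$-group $B$ of rank at most $n$ gives an additive Hecke operator $T_B$ on $\mathbb T$-algebras [An, R1]. The $T_B$ form a basis of the Hecke algebra
$$\mathcal H=\mathcal H_n=\mathbb Z_p[t_1,\dots,t_n],\qquad t_j=T_{(\mathbb Z/p)^j}.$$
Put $T_{p^r}=\sum_{|B|=p^r}T_B$, so that $T_p=t_1$.

We say that a congruence in a variable $a$, modulo an ideal $J\subset\mathcal O$, holds *universally* if it holds modulo $JR$ for every element $a$ of every $\mathbb T$-algebra $R$. By Lemma 1 below, this is equivalent to its holding in $E^0(X)$ for all spaces $X$.

### Previous results

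* Stapleton [S] proved that $t_1(a)\equiv a^p \pmod p$.
* Ganter's exponential formula [Ga], recently rederived and generalized by Mehrle, Rose and Stapleton [MRS], implies that the $T_{p^r}(a)$ are the ghost components of a $p$-typical Witt vector. Rezk [R3, §11] gives this in Witt vector form and splits the $p$-typical Witt vectors off the $E$-typical ones. This is the strongest extension of Stapleton's congruence that I know.
* Taccani [Ta] determines the $p$-adic elementary divisors of the trace pairings underlying $T_{p^r}$, and uses these pairings to describe Rezk's Witt filtration.
* The operator $t_n$ is a single ring homomorphism. The congruence $t_n(a)\equiv a^{p^n}\pmod{\mathfrak m}$ is immediate from the Frobenius congruence of [R2].
* Torii [To] compares the Hecke actions on $E$-theories of adjacent heights.

### New results

**Theorem A.** *Let $1\le h\le n$ and let $J\subset\mathcal O$ be an ideal. The congruence*
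$$t_h(a)\equiv a^{p^h}\pmod J$$
*holds universally if and only if $J\supseteq I_h$.*

Theorem A is the first layer of a complete classification. Fix $0\le h<n$, put $q=p^{h+1}$, and define $D$, $\pi$ and $S_r$ as follows.

| | ring $D$ | element $\pi\in D$ | operator $S_r$ |
|---|---|---|---|
| $h=0$ | $\mathbb Z_p$ | $p$ | $T_{p^r}$ |
| $h\ge1$ | $\mathbb F_p[\pi]$ | the variable | $t_{h+1}^{\,r}$ |

Let $\mathcal M$ be the set of monomials in $t_{h+2},\dots,t_n$, including $1$. The operators
$$b=t_1^{e_1}\cdots t_h^{e_h}\,S_r\,M\qquad(e_j,r\ge0,\ M\in\mathcal M)$$
form a $\mathbb Z_p$-basis $\mathcal B$ of $\mathcal H$ (see §2). Define a $\mathbb Z_p$-algebra map
$$\mathrm{gh}:\mathbb Z_p[X_b: b\in\mathcal B]\longrightarrow D[Y_{i,M}: i\ge0,\ M\in\mathcal M],$$
$$\mathrm{gh}(X_b)=\Big(\sum_{i=0}^r\pi^i\,Y_{i,M}^{\,q^{r-i}}\Big)^{p^{\,e_1+2e_2+\dots+he_h}}.$$

**Theorem B (classification).** *Let $0\le h<n$, $m\ge1$ and $f\in\mathbb Z_p[X_b]$. The congruence*
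$$f\big((b(a))_{b\in\mathcal B}\big)\equiv0\pmod{(I_h,u_h^m)}$$
*holds universally if and only if $\pi^m$ divides $\mathrm{gh}(f)$.*

Stapleton's theorem is the instance $h=0$, $m=1$, $f=X_{t_1}-X_1^p$.

For a higher-order example, put $d_r=S_r(a)-S_{r-1}(a)^q$. The corresponding polynomial is sent by $\mathrm{gh}$ to $\pi Y_{1,1}^{q^{r-1}}$ modulo $\pi^2$. Hence
$$d_3\,d_1^{\,q}\equiv d_2^{\,q+1}\pmod{(I_h,u_h^{q+2})}$$
holds universally, although neither side vanishes universally.

Theorem B follows from a structure theorem for the free $\mathbb T$-algebra $\mathcal F$ on one generator $x$. Let $V$ be the completed strict henselization of the discrete valuation ring $(\mathcal O/I_h)_{(u_h)}$, and let $\kappa$ be its residue field.

**Theorem C.** *There is a uniformizer $\pi$ of $V$, equal to $p$ if $h=0$, with the following properties.*

1. *There are unique $\theta_0,\theta_1,\ldots\in V\otimes_{\mathcal O}\mathcal F$ such that $S_r(x)=\sum_{i\le r}\pi^i\theta_i^{\,q^{r-i}}$ for all $r$.*
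2. *The elements $\theta_i(Mx)$, for $i\ge0$ and $M\in\mathcal M$, are algebraically independent over $\kappa$ after reduction modulo $\pi$.*

In §6 we deduce explicit generators for the ideals of linear congruences. We also determine all integral operations that are rationally polynomials in Hecke operators.

The congruences in Theorem A for $h=1$ and $h=n$, and Theorem C(1) for $h=0$, are the known results listed above. To my knowledge, the following are new:

* the congruences of Theorem A at intermediate heights, and the optimality of the modulus;
* the Witt vector congruences for $h\ge1$;
* the completeness statements, namely Theorem C(2) and the "only if" part of Theorem B, for every $h$ including $h=0$.

We do not classify congruences modulo other ideals, such as $\mathfrak m^2$.

## 2. Power operations

Tensor products are over $\mathcal O$ unless indicated otherwise, and $\mathcal F_S=S\otimes\mathcal F$. We use the following facts, due to Ando, Hopkins, Strickland and Rezk [An, AHS, St1, St2, R2].

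**(P1) The free algebra.** The ring $\mathcal F=\bigoplus_dE_0^\vee(B\Sigma_d)$ is finite free over $\mathcal O$ in each weight $d$. For an element $a$ of a $\mathbb T$-algebra, $f(a)$ denotes the image of $f\in\mathcal F$ under the $\mathbb T$-algebra map $x\mapsto a$. We use the same notation after extending scalars. The free $\mathbb T$-algebra on two generators is $\mathcal F\otimes\mathcal F$, and $\Delta f=f(x\otimes1+1\otimes x)$ makes $\mathcal F$ a connected graded Hopf algebra.

**(P2) Additive operations.** Let $A_r$ be the quotient of $E^0(B\Sigma_{p^r})$ by the transfers from proper Young subgroups. It is a local ring, finite free over $\mathcal O$. Every $\mathbb T$-algebra has natural ring maps $P_r:R\to A_r\otimes R$. Since $\Delta$ is dual to the transfers, the rule $\sigma\mapsto(\sigma\otimes1)P_r(x)$ identifies $\bigoplus_r\operatorname{Hom}_{\mathcal O}(A_r,S)$ with the primitives of $\mathcal F_S$.

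**(P3) Subgroups.** Let $G$ be the $p$-divisible group over $\mathcal O$ with $G[p^e]=\operatorname{Spec}\mathcal O[[z]]/[p^e](z)$. For a ring map $\alpha:\mathcal O\to S$, the finite locally free subgroups $H\subset G_\alpha$ of order $p^r$ correspond to the $\mathcal O$-algebra maps $\chi_H:A_r\to S$. For the coordinate $z\in E^0(\mathbb{CP}^\infty)$, the series $P_r(z)\in A_r[[z]]$ generates the ideal of the universal subgroup. The coefficients of its Weierstrass polynomial generate $A_r$ as an $\mathcal O$-algebra.

**(P4) Composition.** Put
$$\psi^H=(\chi_H\otimes1)P_r:\mathcal F\to S\otimes_\alpha\mathcal F.$$
Its restriction to $\mathcal O$ is a map $\alpha/H:\mathcal O\to S$, and $G_{\alpha/H}\cong G_\alpha/H$. So $\psi^H$ extends to an $S$-algebra map $S\otimes_{\alpha/H}\mathcal F\to S\otimes_\alpha\mathcal F$. For $H\subset H'$ we have $\psi^H\circ\psi^{H'/H}=\psi^{H'}$.

**(P5) Frobenius.** If $pS=0$, then $\psi^{\ker\mathrm{Fr}}(f)=f^p$. By (P4), if $H'/H=\ker \mathrm{Fr}^e$, then $\psi^{H'}(f)=\psi^H(f)^{p^e}$.

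These facts are often stated only for local maps to complete local rings, but they hold for every $\alpha$. Indeed, subgroups of order $p^r$ in $G[p^r]$ are represented by a closed subscheme of a Grassmannian over $\mathcal O$. Its closed fibre has one point, so it is finite over $\mathcal O$. By the local statement it is therefore $\operatorname{Spec}A_r$. The other assertions follow by base change from the universal cases.

Suppose that $S$ is complete Noetherian local with residue characteristic $p$, and let $\alpha$ be arbitrary. Weierstrass factorizations persist under $\alpha$. Hence the identity component of $G_\alpha$ is the $p$-divisible group of the formal group law obtained by applying $\alpha$ to coefficients. We identify connected $p$-divisible groups over $S$ with their formal groups.

**Hecke operators.** The algebra $A_r[1/p]$ is finite étale over $\mathcal O[1/p]$. Let $\tau_B$ be the trace of the factor on which the subgroup has geometric type $B$. Since $\mathcal O$ is normal, $\tau_B(A_r)\subset\mathcal O$. By definition, $T_B=(\tau_B\otimes1)P_r$. At every geometric point of characteristic zero, this reads
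$$T_B=\sum_{H\cong B}\psi^H .$$

By (P4), these operators multiply as in the Hall algebra. The coefficient of $T_B$ in $t_{j_1}\cdots t_{j_\ell}$ is the number of chains
$$0=B_0\subset\dots\subset B_\ell=B,\qquad B_i/B_{i-1}\cong(\mathbb Z/p)^{j_i}.$$
We call these *chains of type* $(j_1,\dots,j_\ell)$. We allow $j_i=0$, with $t_0=1$. We need the following triangularity property [Ma, II.2].

**(H)** There are a total order on isomorphism types of groups and a bijection $N\mapsto B(N)$ from monomials in the $t_j$ to types, such that $N=T_{B(N)}+{}$(terms of smaller type).

A nonzero finite abelian $p$-group has $1$ mod $p$ subgroups of order $p$. By induction it has $1$ mod $p$ composition series. Thus
$$T_{p^r}\equiv t_1^r\pmod{p\mathcal H}.\tag{2.1}$$
Nakayama's lemma in each weight now shows that $\mathcal B$ is a basis when $h=0$. When $h\ge1$, it is the monomial basis.

**Lemma 1.** *For $f\in\mathcal F$ and an ideal $J\subset\mathcal O$, the following are equivalent.*

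1. *$f\in J\mathcal F$.*
2. *$f(a)\equiv0\pmod J$ universally.*
3. *$f(a)\in JE^0(X)$ for all $X=(\mathbb{CP}^\infty)^e$, $e\ge0$, and all $a\in E^0(X)$.*

*Proof.* Only (3)⇒(1) needs proof. Consider the $\mathcal O$-linear functionals that send $f$ to a coefficient of $f(a)\in\mathcal O[[z_1,\dots,z_e]]$, for varying $e$ and $a$. We show that they have no common kernel on $\mathcal F_k$. By Nakayama's lemma they then span the dual of each $\mathcal F_{\le d}$, which gives (1).

Suppose $f\in\mathcal F_k$ is a nonzero element of the common kernel, with top weight $d$ minimal. Since $f(0)=0$, it has no constant term. So $\Delta f-f\otimes1-1\otimes f$ lies in $\mathcal F_{k,<d}\otimes_k\mathcal F_{k,<d}$. On classes $a,a'$ in separate variables, this element evaluates to $f(a+a')-f(a)-f(a')=0$. By minimality of $d$, our functionals span the dual of $\mathcal F_{k,<d}$. Therefore $f$ is primitive.

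By (P2), $f$ corresponds to a nonzero $k$-linear functional $\sigma$ on $\prod_{r\le s}A_r/\mathfrak mA_r$, for some $s$. Let $Q$ be the $k$-subalgebra of this product generated by the coefficients of the series $(P_r(z))_{r\le s}$. Taking $a=z_1\cdots z_e$ for all $e\ge0$ shows that $\sigma(Q)=0$.

At the closed point of $\operatorname{Spec}A_r$, the series $P_r(z)$ has order $p^r$. So $Q$ separates the closed points of the factors. Being Artinian, it contains the corresponding idempotents. By Weierstrass preparation and (P3), $Q$ also surjects onto each factor. Hence $Q$ is the whole product and $\sigma=0$, a contradiction. ∎

## 3. Specialization, and the proof of Theorem A

Let $\alpha:\mathcal O\to\Omega$ be a map to an algebraically closed field. We say it has *height $h$* if the identity component $G^0_\alpha$ has height $h$. For $h<n$ this means $\alpha(I_h)=0$ and $\alpha(u_h)\neq0$. Then
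$$G_\alpha=G_\alpha^0\times\Lambda,\qquad \Lambda=G_\alpha(\Omega)\cong(\mathbb Q_p/\mathbb Z_p)^{n-h}.$$
For $h\ge1$, the only finite subgroups of $G^0_\alpha$ are the kernels of powers of Frobenius. So for every $h$, a finite subgroup of $G_\alpha$ is determined by its order and its points. For a finite subgroup $L\subset\Lambda$, put
$$\langle\ell,L\rangle=G^0_\alpha[p^\ell]\times L .$$

The next proof extends the counting argument behind the Eichler–Shimura congruence.

**Proposition 2.** *Let $\alpha$ have height $h$ and let $f\in\mathcal F$. The following hold in $\mathcal F_\Omega$.*

1. *For $1\le j\le h$, we have $t_j(f)=f^{p^j}$.*
2. *For $0\le j_1,\dots,j_\ell\le n-h$, we have*
$$t_{h+j_1}\cdots t_{h+j_\ell}(f)=\sum_{L_\bullet}\psi^{\langle\ell,L_\ell\rangle}(f),$$
*where $L_\bullet$ runs over the chains of type $(j_1,\dots,j_\ell)$ in $\Lambda$.*
3. *If $h<n$, then $S_r(f)=\sum_{L\subset\Lambda,\ |L|=p^r}\psi^{\langle r,L\rangle}(f)$.*

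*Proof.* For $h=0$ this was noted in §2, so let $h\ge1$.

Let $\mathcal D$ be Drinfeld's ring of full level-$p$ structures [Dr, §4]. It is a domain, finite flat over $\mathcal O$, and carries a homomorphism $\lambda:\mathbb F_p^n\to G(\mathcal D)$. For each subspace $U\subset\mathbb F_p^n$, the divisor $H_U=\sum_{y\in U}[\lambda(y)]$ is a subgroup, and $H_{\mathbb F_p^n}=G[p]$. The identity
$$t_j=\sum_{\dim U=j}\psi^{H_U}$$
holds over the fraction field of $\mathcal D$, and hence over $\mathcal D$.

Extend $\alpha$ to $\mathcal D$. Then $\lambda$ becomes a surjection $\mathbb F_p^n\to\Lambda[p]$, whose kernel $U_0$ has dimension $h$. The subgroup $H_U$ becomes the subgroup of order $p^j$ with points $\lambda(U)$.

Fix $L\subset\Lambda[p]$ of dimension $j-i$, where $0\le i\le\min(h,j)$. To choose $U$ with image $L$, we choose the $i$-dimensional space $U\cap U_0$ and then a lift of $L$ modulo it. The number of choices is
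$$\binom hi_{\!p}\;p^{(h-i)(j-i)}.$$
The Gaussian binomial coefficient is $1$ mod $p$. So this number is $1$ in $\Omega$ when $i=\min(h,j)$, and $0$ otherwise.

For $j\le h$, only $\ker\mathrm{Fr}^j$ survives, and (P5) gives (1). For $j\ge h$ we obtain (2) with $\ell=1$.

For $H=\langle 1,L\rangle$, the point $\alpha/H$ again has height $h$, and its group of points is $\Lambda/L$. So (2) follows in general by induction and (P4). Finally, (3) follows from (2), because each $L$ has $1$ mod $p$ composition series. ∎

**Proof of Theorem A.** Let $\Omega$ be an algebraic closure of $\operatorname{Frac}(\mathcal O/I_h)$. Since $\mathcal F$ is free, $\mathcal F/I_h\mathcal F$ embeds in $\mathcal F_\Omega$. Proposition 2(1) therefore gives $t_h(x)-x^{p^h}\in I_h\mathcal F$.

Conversely, suppose the congruence holds universally modulo $J$. Taking $a=p\in\mathcal O$ gives $p\binom nh_p-p^{p^h}\in J$, so $p\in J$. By (P2) and (P5), the two maps $A_h\to\mathcal O/J$ given by $\tau_{(\mathbb Z/p)^h}$ and $\chi_{\ker\mathrm{Fr}^h}$ are equal.

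The first map kills the ideal of the closed subscheme $\{H\subset G[p]\}$ of $\operatorname{Spec}A_h$. Hence so does the second, which means that $\ker\mathrm{Fr}^h\subset G[p]$ over $\mathcal O/J$. Thus $z^{p^h}$ divides $[p](z)$ modulo $J$. It follows successively that $u_0,\dots,u_{h-1}\in J$. ∎

## 4. Construction of the Witt components

Fix $0\le h<n$ and write $u=u_h$. The ring $V$ is a complete discrete valuation ring with uniformizer $u$ and separably closed residue field $\kappa$.

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}V$, with valuation normalized by $v(u)=1$ and residue field $\bar\kappa$. The point $\mathcal O\to\Omega$ has height $h$, and the point $\mathcal O\to\bar\kappa$ has height $h+1$.

We write $V'$ for the ring of integers in a sufficiently large finite extension of $\operatorname{Frac}V$. Since $A_r$ is finite over $\mathcal O$, each finite subgroup of $G_\Omega$ extends uniquely to a finite flat subgroup over such a $V'$.

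Let $\hat G$ be the identity component of $G_V$. It has height $h+1$. Put
$$\Lambda=G(\Omega),\qquad\Lambda^0=\hat G(\Omega)\cong\mathbb Q_p/\mathbb Z_p,\qquad\bar\Lambda=\Lambda/\Lambda^0=G(\bar\kappa).$$

The next lemma is related to the valuation calculation of Hahn [Ha, §4].

**Lemma 3.** *Let $H=\langle\ell,L\rangle\subset G_\Omega$, where $|L\cap\Lambda^0|=p^c$ and $c\le\ell$. Then $\psi^H(I_h)=0$ and $v(\psi^H(u))=p^{h(\ell-c)}$.*

*Proof.* For $h=0$ this follows from $\psi^H(p)=p$. Let $h\ge1$. The generic fibre of $G/H$ has connected part of height $h$, so $\psi^H(I_h)=0$.

It follows that $\psi^H(u)$ is the leading coefficient of the $p$-series of the identity component of $G/H$ over $V'$. Its valuation does not depend on the coordinate.

That identity component is $\hat G/H^0$, where $H^0=H\cap\hat G$ is the identity component of $H$ over $V'$. The group $H^0$ is flat, with generic fibre $\langle\ell,\Lambda^0[p^c]\rangle$. It is therefore the kernel of $\mathrm{Fr}^{h(\ell-c)}\circ[p^c]$ on $\hat G$. So the quotient is the $h(\ell-c)$-fold Frobenius twist of $\hat G$, whose $p$-series has leading coefficient $u^{p^{h(\ell-c)}}$. ∎

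Let $C=\hat G[p]$. Its generic fibre is $\langle1,\Lambda^0[p]\rangle$, and its special fibre is $\ker\mathrm{Fr}^{h+1}$.

**Lemma 4.** *The map $\psi^C:\mathcal F\to\mathcal F_V$ extends to a ring endomorphism $\Phi$ of $\mathcal F_V$ with $\Phi(g)\equiv g^q\pmod u$ for all $g$. Moreover, $\Phi$ fixes a uniformizer $\pi$ of $V$, which can be taken to be $p$ when $h=0$.*

*Proof.* By (P5), $\psi^C(f)\equiv f^q\pmod u$. By Lemma 3, $\psi^C$ induces a map $\mathcal O/I_h\to V$ that takes $u$ to a uniformizer. This extends to a local map on $(\mathcal O/I_h)_{(u)}$. By functoriality of strict henselization and completion, it extends further to an endomorphism $\phi$ of $V$ lifting the $q$-th power map of $\kappa$. Set $\Phi(c\otimes f)=\phi(c)\psi^C(f)$.

If $h=0$, then $\phi$ fixes $p$. Otherwise write $\phi(u)=\epsilon u$, and choose $c\in V$ with $c^{q-1}\epsilon\equiv1\pmod u$. Then $\pi_1=cu$ is fixed by $\phi$ modulo $u^2$.

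Suppose $\phi(\pi_i)=\pi_i+\beta\pi_i^{i+1}$ with $\beta\in V$. Choose $c'\in V$ with $c'^{\,q}-c'+\beta\equiv0\pmod u$. Then $\pi_{i+1}=\pi_i+c'\pi_i^{i+1}$ is fixed modulo $u^{i+2}$. The equations for $c$ and $c'$ are separable, so they have solutions in $\kappa$. Take $\pi=\lim\pi_i$. ∎

The following is a form of Euler's formula for the different.

**Lemma 5.** *Let $N$ be a finite subgroup of the maximal ideal of $V'$, under a formal group law $F$ over $V'$. For every $g\in V'[[z]]$, the sum $\sum_{\zeta\in N}g(\zeta)$ is divisible by $\delta=\prod_{0\ne\nu\in N}\nu$.*

*Proof.* Write $z-w=\eta(z,w)\,(z-_Fw)$ with $\eta\in V'[[z,w]]^\times$. Put
$$P(z)=\prod_{\zeta\in N}(z-\zeta),\qquad \rho(z)=\prod_{0\ne\nu\in N}\eta(z,z-_F\nu).$$
Then $P'(\zeta)=\delta\rho(\zeta)$ for all $\zeta\in N$. Hence
$$\sum_\zeta g(\zeta)=\delta\sum_\zeta\frac{(g\rho)(\zeta)}{P'(\zeta)}.$$
By Lagrange interpolation, the last sum is the coefficient of $z^{|N|-1}$ in the Weierstrass remainder of $g\rho$ modulo $P$. So it lies in $V'$. ∎

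The next proposition is the main estimate. We group subgroups into torsors of splittings, as is classically done for the $U_p$ operator. In mixed characteristic this device also appears in [Ta].

**Proposition 6.** *For $r\ge1$ and $f\in\mathcal F$,*
$$S_r(f)\equiv\Phi(S_{r-1}(f))\pmod{\pi^r\mathcal F_V}.$$

*Proof.* Apply Proposition 2(3) at the point $\mathcal O\to\Omega$ and at its quotient by $C$. By (P4), $\Phi(S_{r-1}(f))$ is the part of the sum for $S_r(f)$ in which $L\supset\Lambda^0[p]$. Therefore
$$S_r(f)-\Phi(S_{r-1}(f))=\sum_{|L|=p^r,\ L\cap\Lambda^0=0}\psi^{\langle r,L\rangle}(f).$$

Group the terms according to the image of $L$ in $\bar\Lambda$. If $L$ is one member of a group, then the members are the graphs
$$L_\lambda=\{y+\lambda(y):y\in L\},\qquad\lambda\in\operatorname{Hom}(L,\Lambda^0).$$
Since $\mathcal F$ is free, it suffices to prove that
$$v\Big(\sum_\lambda\chi_{\langle r,L_\lambda\rangle}(\xi)\Big)\ge r\qquad\text{for all }\xi\in A_{(h+1)r}.\tag{4.1}$$

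*The subgroups lie in one family.* Let $G'=G_{V'}/\ker\mathrm{Fr}^{hr}$ be the $hr$-fold Frobenius twist; for $h=0$, take $G'=G_{V'}$. The quotient map identifies $\Lambda$ with $G'(\Omega)$. It identifies $\Lambda^0$ with the points of the identity component $\hat G'$.

Write $L=\bigoplus_{i=1}^d(\mathbb Z/p^{e_i})\,y_i$, so that $\sum e_i=r$. Put
$$\operatorname{Spec}Q=\prod_{i=1}^d\hat G'[p^{e_i}].$$
The ring $Q$ is a finite local $V'$-algebra, generated by the coordinates $z_1,\dots,z_d$ of the tautological points.

Adding the $i$-th tautological point to $y_i$ defines a homomorphism $L\to G'(Q)$. It is injective at the closed point, because $L\cap\Lambda^0=0$. So it embeds the constant group scheme $L$ as a closed subgroup of $G'_Q$. The preimage of this subgroup in $G_Q$ has order $p^{(h+1)r}$, and is classified by a map $A_{(h+1)r}\to Q$.

The $V'$-points of $\operatorname{Spec}Q$ are the homomorphisms $\lambda$, and the subgroup at $\lambda$ is $\langle r,L_\lambda\rangle$. The image of $\xi$ in $Q$ is a polynomial in the $z_i$ over $V'$. So the sum in (4.1) is a $V'$-linear combination of products
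$$\prod_{i=1}^d\ \sum_{\zeta\in N_{e_i}}\zeta^{k_i},\tag{4.2}$$
where $N_e$ is the set of coordinates of the $p^e$ points of $\hat G'[p^e]$.

*Each factor is sufficiently divisible.* The series $[p^e](z)$ of $\hat G'$ has lowest term
$$u^{\,p^{hr}(1+p^h+\dots+p^{h(e-1)})}\;z^{p^{he}}.$$
Its Weierstrass polynomial has the elements of $N_e$ as roots, each with multiplicity $p^{he}$. Comparing lowest coefficients gives, for $e\le r$,
$$v\Big(\prod_{0\neq\nu\in N_e}\nu\Big)=p^{h(r-e)}\big(1+p^h+\dots+p^{h(e-1)}\big)\ge e.$$
By Lemma 5, the product (4.2) has valuation at least $\sum e_i=r$. This proves (4.1). ∎

**Proof of Theorem C(1).** This is now Dwork's argument. Since $p\in\pi V$, in any $V$-algebra we have
$$g\equiv g'\pmod{\pi^s}\ \Longrightarrow\ g^q\equiv g'^{\,q}\pmod{\pi^{s+1}}\qquad(s\ge1).\tag{4.3}$$
Put $\theta_0=x$, and suppose that $\theta_0,\dots,\theta_{r-1}$ have been constructed. Proposition 6, Lemma 4 and (4.3) give
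$$S_r(x)\equiv\sum_{i<r}\pi^i\,\Phi(\theta_i)^{q^{r-1-i}}\equiv\sum_{i<r}\pi^i\theta_i^{\,q^{r-i}}\pmod{\pi^r}.$$
Define $\theta_r$ to be the difference of the outer terms divided by $\pi^r$. It is unique because $\mathcal F_V$ is free over $V$. ∎

## 5. Independence of the Witt components

We will replace $x$ by $x+u^sx'$. Modulo $\pi$, this fixes the Witt components of index less than $s$ and translates those of index $s$. We first show that the translations are independent.

**Lemma 7.** *Fix $s\ge0$. For all $i\ge0$ and $M\in\mathcal M$, we have $S_iM(u^sx)\in\pi^s\mathcal F_V$. The elements*
$$Z_M=\pi^{-s}S_sM(u^sx)\bmod\pi\qquad(M\in\mathcal M)$$
*of $\mathcal F_\kappa$ are algebraically independent over $\kappa$.*

*Proof.* Write $M=t_{h+1+j_1}\cdots t_{h+1+j_d}$ with all $j_i\ge1$, and put
$$\bar M=t_{j_1}\cdots t_{j_d}\in\mathcal H_{n-h-1},\qquad \ell=s+d.$$
For $\bar L\subset\bar\Lambda$, let $c_M(\bar L)$ be the coefficient of $T_{\bar L}$ in $\bar M$. We prove the divisibility together with the formula
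$$Z_M=\sum_{\bar L\subset\bar\Lambda}c_M(\bar L)\,\epsilon_{M,\bar L}\;\psi^{\langle\ell,\bar L\rangle}(x)\quad\text{in }\mathcal F_{\bar\kappa},\qquad\epsilon_{M,\bar L}\in\bar\kappa^\times.\tag{5.1}$$
Here $\langle\ell,\bar L\rangle$ is a subgroup of $G_{\bar\kappa}$, whose connected part has height $h+1$.

*Case $h=0$ or $s=0$.* The divisibility follows from additivity. Using (2.1) when $h=0$, we have $Z_M=t_{h+1}^sM(x)\bmod\pi$. Proposition 2(2) at height $h+1$ gives (5.1) with every $\epsilon_{M,\bar L}=1$.

*Case $h\ge1$ and $s\ge1$.* By Proposition 2(2) at height $h$, the element $S_iM(u^sx)$ is a sum of terms
$$\psi^H(u)^s\,\psi^H(x),\qquad H=\langle i+d,L_{i+d}\rangle,$$
one for each chain $L_\bullet$ in $\Lambda$ of type $(1,\dots,1,j_1+1,\dots,j_d+1)$, where the entry $1$ is repeated $i$ times. The group $L_{i+d}$ is killed by $p^{i+d}$. So Lemma 3 applies and gives $v(\psi^H(u))\ge1$. This proves the divisibility.

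Now take $i=s$. By Lemma 3, $v(\psi^H(u))=1$ exactly when $L_\ell\supset\Lambda^0[p^\ell]$. Only these chains contribute to $Z_M$. For such a chain and each $e\le \ell$,
$$\Lambda^0[p^e]\subset p^{\ell-e}L_\ell\subset L_e\subset\Lambda[p^e].$$
Choose a splitting $\Lambda=\Lambda^0\oplus\bar\Lambda$. These inclusions force $L_e=\Lambda^0[p^e]\oplus\bar L_e$. So the contributing chains correspond bijectively to the chains $\bar L_\bullet$ in $\bar\Lambda$ of type $(0,\dots,0,j_1,\dots,j_d)$.

The subgroup $H$ depends only on $\bar L=\bar L_\ell$. Comparing orders and points shows that it reduces to $\langle\ell,\bar L\rangle$. This gives (5.1), with $\epsilon_{M,\bar L}$ the residue of the unit $(\psi^H(u)/\pi)^s$.

*Linear independence.* By (P2) and the linear independence of distinct characters, the elements $\psi^H(x)$, for distinct $H\subset G_{\bar\kappa}$, are linearly independent primitives. By (P5), raising (5.1) to the power $p^e$ raises each coefficient to that power and replaces $\langle\ell,\bar L\rangle$ by
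$$\ker\mathrm{Fr}^{(h+1)\ell+e}\times\bar L .$$

Suppose there were a nontrivial $\bar\kappa$-linear relation among the $Z_M^{p^e}$. Among the $M$ that occur, choose the one with $B(\bar M)$ largest, and choose $\bar L\cong B(\bar M)$. By (H), $c_M(\bar L)=1$, and $c_{M'}(\bar L)=0$ for every other $M'$ that occurs. So the displayed subgroup appears with nonzero coefficient in $Z_M^{p^e}$ and in no other term of the relation. This is a contradiction.

*Algebraic independence.* Give $\bar\kappa[Y_M:M\in\mathcal M]$ the Hopf structure in which the $Y_M$ are primitive. Its primitives are spanned by the $Y_M^{p^e}$. We have shown that the Hopf algebra map $Y_M\mapsto Z_M$ is injective on primitives. A nonzero element of least degree in its kernel would be primitive, so the map is injective. ∎

**Proof of Theorem C(2).** Write $\bar\theta_{i,M}$ for $\theta_i(Mx)\bmod\pi$. We prove by induction on $s\ge0$ that the $\bar\theta_{i,M}$ with $i\le s$ are algebraically independent. The inductive hypothesis is empty for $s=0$.

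In the free $\mathbb T$-algebra on two generators $x,x'$, put $a=x+u^sx'$. Additivity of $S_iM$ gives
$$\sum_{j\le i}\pi^j\Big(\theta_j(Ma)^{q^{i-j}}-\theta_j(Mx)^{q^{i-j}}\Big)=S_iM(u^sx').\tag{5.2}$$

We claim that $\theta_i(Ma)\equiv\theta_i(Mx)\pmod{\pi^{s-i}}$ for $i\le s$. Suppose this holds for all $j<i$. By (4.3), the terms of (5.2) with $j<i$ are divisible by $\pi^{s+1}$. Thus
$$\pi^i\big(\theta_i(Ma)-\theta_i(Mx)\big)\equiv S_iM(u^sx')\pmod{\pi^{s+1}},$$
and Lemma 7 proves the claim for $i$.

The claim, together with the last congruence for $i=s$, describes the $\kappa$-algebra map $\mathcal F_\kappa\to\mathcal F_\kappa\otimes_\kappa\mathcal F_\kappa$ induced by $x\mapsto a$. It sends
$$\bar\theta_{i,M}\mapsto\bar\theta_{i,M}\otimes1\quad(i<s),\qquad\bar\theta_{s,M}\mapsto\bar\theta_{s,M}\otimes1+1\otimes Z_M .$$

Suppose that $g(\bar\theta_{<s},\bar\theta_s)=0$ for a polynomial $g$ over $\kappa$, and apply this map. By Lemma 7, the $1\otimes Z_M$ are algebraically independent over $\mathcal F_\kappa\otimes1$. Hence $g(\bar\theta_{<s},\bar\theta_s+Y)=0$ in the polynomial ring $\mathcal F_\kappa[Y_M]$. Translating the variables gives $g(\bar\theta_{<s},Y)=0$. The inductive hypothesis, applied to each coefficient, gives $g=0$. ∎

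## 6. The classification and its consequences

**Proof of Theorem B.** Put $J=(I_h,u^m)$. Regard $D$ as a subring of $V$, using the uniformizer $\pi$ of Theorem C. Consider the $V$-algebra map
$$\iota:V[Y_{i,M}]\to\mathcal F_V,\qquad Y_{i,M}\mapsto\theta_i(Mx).$$
By Theorem C(2), it is injective modulo $\pi$. Both rings are $\pi$-torsion free, so it is injective modulo $\pi^m$.

For $j\le h$, Theorem A gives $t_j(g)\equiv g^{p^j}\pmod{I_h}$ for all $g\in\mathcal F$. Together with Theorem C(1), this shows that $b(x)=\iota(\mathrm{gh}(X_b))$ in $\mathcal F_V$, for every $b\in\mathcal B$. Hence
$$f((b(x))_b)=\iota(\mathrm{gh}(f)).$$

The map $\mathcal O/J\to V/\pi^m$ is injective, because $u$ is a prime element of the domain $\mathcal O/I_h$. Since $\mathcal F$ is free, $f((b(x))_b)$ lies in $J\mathcal F$ if and only if its image lies in $\pi^m\mathcal F_V$. By the injectivity of $\iota$ modulo $\pi^m$, this happens if and only if $\mathrm{gh}(f)\in\pi^mV[Y_{i,M}]$.

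Finally, $D\cap\pi^mV=\pi^mD$. Lemma 1 completes the proof. ∎

The same proof classifies congruences with coefficients in $\mathcal O$, provided $\mathrm{gh}(f)$ is computed in $V[Y_{i,M}]$.

**Corollary D (linear congruences).** *Let $T\in\mathcal H$ and $m\ge1$.*

1. *We have $T(a)\equiv0\pmod{p^m}$ universally if and only if $T\in p^m\mathcal H$.*
2. *Let $1\le h<n$ and $e=\lceil\log_pm\rceil$. We have $T(a)\equiv0\pmod{(I_h,u_h^m)}$ universally if and only if*
$$T\in\big(p,\ \ t_2-t_1^2,\ \dots,\ t_h-t_1^h,\ \ t_1^{\,e}(t_{h+1}-t_1^{h+1})\big).$$
3. *Let $1\le h\le n$ and $r\geq0$. We have $T(a)\equiv a^{p^r}\pmod{I_h}$ universally if and only if*
$$T-t_1^r\in(p,\ t_2-t_1^2,\ \dots,\ t_h-t_1^h).$$
*In particular, the Hecke operators that lift Frobenius modulo $p$ are exactly the elements of $T_p+p\mathcal H$.*

*Proof.* (1) Apply Theorem B with $h=0$, and set $Y_{i,M}=0$ for $i\ge1$. The basis elements $S_rM$ become the distinct monomials $Y_{0,M}^{p^r}$. So the congruence forces every coefficient of $T$ to be divisible by $p^m$. The converse is clear.

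(2) On linear forms, $\mathrm{gh}$ kills the ideal $(p,t_2-t_1^2,\dots,t_h-t_1^h)$. The quotient of $\mathcal H$ by this ideal is $\mathbb F_p[t_1,t_{h+1},\dots,t_n]$. Write the image of $T$ as a sum, over pairs $(N,M)$, of elements
$$g=\sum_rc_r\,t_1^{\,b_r}t_{h+1}^{\,r}M,\qquad b_r=N-(h+1)r\ge0,\quad c_r\in\mathbb F_p.$$
Then
$$\mathrm{gh}(g)=\sum_i\Big(\sum_{r\ge i}c_r\,\pi^{\,ip^{b_r}}\Big)Y_{i,M}^{\,p^{N-(h+1)i}}.$$
Different pairs $(N,M)$ involve different monomials, so we may treat each $g$ separately.

The $b_r$ are distinct. Hence $\pi^m$ divides $\mathrm{gh}(g)$ exactly when $\sum_rc_r=0$ and $b_r\ge e$ for every $r\ge1$ with $c_r\ne0$. Multiples of $t_1^e(t_{h+1}-t_1^{h+1})$ satisfy these conditions. Conversely, the conditions give
$$g=\sum_{r\ge1}c_r\,t_1^{\,b_r}\big(t_{h+1}^{\,r}-t_1^{(h+1)r}\big)M,$$
which is such a multiple.

(3) We have $t_1^r(a)\equiv a^{p^r}\pmod p$. Apply (1) or (2) to $T-t_1^r$, with $m=1$ and with $h-1$ in place of $h$. ∎

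For $h=0$, the element $\theta_1=(T_p(x)-x^p)/p$ is Stapleton's operation $\theta$. The last corollary finds every operation obtained, as this one is, by dividing a polynomial in Hecke operators by a power of $p$.

**Corollary E.** *Take $h=0$. The elements $\theta_i(Mx)$ lie in $\mathcal F$, and inside $\mathcal F[1/p]$ we have*
$$\mathcal F\,\cap\,\mathcal O[\tfrac1p]\big[\,T(x):T\in\mathcal H\,\big]=\mathcal O\big[\,\theta_i(Mx): i\ge0,\ M\text{ a monomial in }t_2,\dots,t_n\,\big].$$
*The right side is a polynomial ring on the listed generators.*

*Proof.* The defining equations show that $\theta_i(Mx)\in\mathcal F[1/p]$. They also show that these elements generate the same $\mathcal O[1/p]$-algebra as the $T(x)$. Since $\mathcal O[1/p]\cap V=\mathcal O$, Theorem C(1) puts them in $\mathcal F$.

By Theorem C(2), the map $\mathcal O[Y_{i,M}]\to\mathcal F$ is injective modulo $p$. It is therefore injective, and its cokernel has no $p$-torsion. This gives both assertions. ∎

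## References

[An] M. Ando, *Isogenies of formal group laws and power operations in the cohomology theories $E_n$*, Duke Math. J. 79 (1995).

[AHS] M. Ando, M. Hopkins, N. Strickland, *The sigma orientation is an $H_\infty$ map*, Amer. J. Math. 126 (2004).

[Dr] V. Drinfeld, *Elliptic modules*, Mat. Sb. 94 (1974).

[Ga] N. Ganter, *Orbifold genera, product formulas and power operations*, Adv. Math. 205 (2006).

[Ha] J. Hahn, *On the Bousfield classes of $H_\infty$-ring spectra*, arXiv:1612.04386.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MRS] D. Mehrle, M. Rose, N. Stapleton, *Partition functors and universal exponential relations*, arXiv:2609.28368.

[R1] C. Rezk, *The units of a ring spectrum and a logarithmic cohomology operation*, J. Amer. Math. Soc. 19 (2006).

[R2] C. Rezk, *The congruence criterion for power operations in Morava E-theory*, Homology Homotopy Appl. 11 (2009).

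[R3] C. Rezk, *The Witt filtration of Lubin–Tate deformation rings*, arXiv:2603.12490.

[S] N. Stapleton, *A canonical lift of Frobenius in Morava E-theory*, arXiv:1603.04811.

[St1] N. Strickland, *Finite subgroups of formal groups*, J. Pure Appl. Algebra 121 (1997).

[St2] N. Strickland, *Morava E-theory of symmetric groups*, Topology 37 (1998).

[Ta] A. Taccani, *Integral trace duality and the Witt filtration on Lubin–Tate space*, arXiv:2610.18246.

[To] T. Torii, *Hecke operators in Morava E-theories of different heights*, arXiv:2210.06625.
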